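\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\title[Nearly umbilical hypersurfaces at the critical exponent]{Anisotropic nearly umbilical hypersurfaces at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\esse}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Sdot}{\mathring{S}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclarePairedDelimiter{\abs}{|}{|}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\Id}{Id}
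\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
Let $n\ge2$, $p\in(1,\infty)$, and let $\Sigma$ be a closed connected hypersurface in $\R^{n+1}$. We assume neither convexity nor a bound on the curvature. We prove that if the trace-free part of the anisotropic second fundamental form is small in $L^n$, then its $L^p$ norm controls linearly the $W^{2,p}$ distance of $\Sigma$ from the Wulff shape. The exponent $n$ cannot be lowered. We also prove that the De Lellis--M\"uller oscillation inequality holds in $L^p$ on all closed hypersurfaces exactly when $n\le p<\infty$. For $n\geq 3$ both results are new for the area functional as well.
\end{abstract}
\maketitle

\section{Introduction}
The round spheres are the only closed hypersurfaces of $\R^{n+1}$ whose second fundamental form $h$ is everywhere a multiple of the metric. For surfaces in $\R^3$, De Lellis and M\"uller \cite{DLM,DLC0} found the optimal quantitative form of this fact. On every closed connected surface, the $L^2$ distance of $h$ from a constant multiple of the metric is at most $C\norm{\mathring h}_{L^2}$. When this quantity is small, it also controls the $W^{2,2}$ distance from a sphere and the $C^0$ distance of the metric from a round one. Lamm and Sch\"atzle \cite{LS} extended this to surfaces of any codimension.

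The known extensions to higher dimension need further hypotheses. Perez \cite{Perez} proved the oscillation inequality for convex hypersurfaces, and for $p>n$ with a constant depending on a bound for $\norm{h}_{L^p}$. Gioffr\`e \cite{Gio} obtained the $W^{2,p}$ estimate in the convex case. In the anisotropic setting the sphere is replaced by the Wulff shape, and rigidity was proved by He and Li \cite{HeLi}. De Rosa and Gioffr\`e \cite{DG1} established the $W^{2,p}$ estimate for convex hypersurfaces and all $p\in(1,\infty)$. In \cite{DG2} they removed convexity when $p>n$, with a smallness threshold and a constant that depend on an a priori $L^p$ bound for the full curvature. To our knowledge this is the strongest result available without convexity; see \cite{SZ} for applications.

The aim of this paper is to remove both the convexity and the curvature bound, and to reach the scale invariant exponent $p=n$. This exponent is grouped in \cite{DG2} with those for which bubbling may occur. We show that it does not occur there.

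We need some notation. A \emph{closed hypersurface} is a smooth, compact, connected, embedded hypersurface $\Sigma\subset\R^{n+1}$ without boundary. It has outer normal $\nu$, induced metric $g$ and area $\Per(\Sigma)$. A smooth function $F\colon\esse^n\to(0,\infty)$ is an \emph{elliptic integrand} if $A^F:=D^2F+F\Id$ is positive definite at every point. Its \emph{Wulff shape} is
\[
\W=\{F^*=1\},\qquad F^*(x):=\max_{v\in\esse^n}\frac{\langle x,v\rangle}{F(v)},
\]
and $\omega$ is the metric induced on $\W$. The anisotropic second fundamental form, its trace and its trace-free part are
\[
S_F:=A^F(\nu)\circ d\nu,\qquad H_F:=\tr S_F,\qquad \Sdot_F:=S_F-\frac{H_F}{n}\Id .
\]
Our main result is the following.

\begin{teo}\label{Main}
Let $n\ge2$, $p\in(1,\infty)$, and let $F$ be an elliptic integrand. There are $\delta_0,C>0$, depending only on $n$, $p$ and $F$, with the following property. If $\Sigma$ is a closed hypersurface with
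\begin{equation}\label{Pinch}
\Per(\Sigma)=\Per(\W)\qquad\text{and}\qquad\norm{\Sdot_F}_{L^n(\Sigma)}\le\delta_0,
\end{equation}
then there are a smooth diffeomorphism $\psi\colon\W\to\Sigma$ and $c_0\in\R^{n+1}$ such that
\begin{align}
\norm{\psi-\Id-c_0}_{W^{2,p}(\W)}&\le C\norm{\Sdot_F}_{L^p(\Sigma)},\label{MainEst}\\
\norm{\psi^*g-\omega}_{C^0(\W)}&\le C\norm{\Sdot_F}_{L^n(\Sigma)}.\label{MetricEst}
\end{align}
\end{teo}

For $p\ge n$, the pinching in \eqref{Pinch} follows from smallness of $\norm{\Sdot_F}_{L^p}$ by H\"older's inequality. In this range the stability estimates of \cite{DG1,DG2} therefore hold with the convexity and the curvature bound simply deleted. For $p<n$ the theorem complements the convex result of \cite{DG1} and does not contain it, since only $L^p$ pinching is assumed there. Without convexity, Theorem \ref{Main} fails if $L^n$ is replaced in \eqref{Pinch} by any $L^q$ with $q<n$; see Appendix \ref{AppB}.

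The oscillation inequality needs no smallness at all, and we determine its exact range.

\begin{teo}\label{Osc}
Let $n\ge2$, $p\in[1,\infty]$, and let $F$ be an elliptic integrand. There is a constant $C=C(n,p,F)$ such that
\begin{equation}\label{OscEst}
\min_{\lambda\in\R}\norm{S_F-\lambda\Id}_{L^p(\Sigma)}\le C\norm{\Sdot_F}_{L^p(\Sigma)}
\end{equation}
for every closed hypersurface $\Sigma\subset\R^{n+1}$ if and only if $n\le p<\infty$.
\end{teo}

For $n=p=2$ and $F\equiv1$ we recover the estimates of \cite{DLM,DLC0}, except that our parametrization is not conformal.

The main difficulty is that an $L^n$ bound on the curvature gives no graph charts of definite size, while for $n\ge3$ conformal coordinates are unavailable. We construct bi-Lipschitz $W^{2,n}$ charts instead. For surfaces such charts are due to Toro \cite{Toro}, M\"uller and \v Sver\'ak \cite{MS} and H\'elein \cite{Helein}. Like H\'elein we start from a moving frame, but we then use a theorem of Bourgain and Brezis \cite{BB} in place of Wente's estimate. For related uses of almost closed coframes and of the Bourgain--Brezis estimates, see \cite{HK} and \cite{CG} respectively. The missing curvature bound comes from counting critical points, in the tradition of Chern and Lashof \cite{CL} and Shiohama and Xu \cite{SX}. We count them for anisotropic distance functions instead of height functions, which gives access to $p>n$.

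\section{Notation, preliminaries and strategy of the proof}\label{Prel}
We write $S$, $\Sdot$ for $S_F$, $\Sdot_F$, and use the following symbols.
\begin{center}
\begin{tabular}{ll}
$X$, $\Omega$ & inclusion of $\Sigma$ in $\R^{n+1}$, bounded open set enclosed by $\Sigma$\\
$h$, $h_\W$ & second fundamental forms of $\Sigma$ and $\W$\\
$\partial$, $\nabla$ & Euclidean derivative, Levi-Civita connection\\
$B_r$, $B_r^g(x)$ & ball of $\R^n$ centred at $0$, geodesic ball of $\Sigma$\\
$M$, $m_K$ & Hardy--Littlewood maximal operator, mean of $m$ on $K$\\
$\varrho_t$ & standard mollifier on $\R^n$, supported in $B_t$\\
$q^*$ & Sobolev exponent $nq/(n-q)$, for $q<n$
\end{tabular}
\end{center}
Signs are such that $h=d\nu$ and $\nabla dX=-h\,\nu$. We extend $F$ one-homogeneously. Then $\partial F\colon\esse^n\to\W$ is the inverse of the Gauss map $\nu_\W$, and its differential is $A^F$. Hence the map $\xi:=\partial F(\nu)\colon\Sigma\to\W$ satisfies
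\begin{equation}\label{xi}
d\xi=S,\qquad\nu_\W(\xi)=\nu,\qquad\langle\xi,\nu\rangle=F(\nu),\qquad h=h_\W(\xi)\,S.
\end{equation}
In particular $\abs h$ and $\abs S$ are comparable.

We use the following result of Bourgain and Brezis \cite[Theorem 5]{BB}; see also \cite{VS}.
\begin{teo}\label{BBthm}
Let $n\ge2$. For every $1$-form $\beta\in W^{1,n}(\T^n)$ on the flat torus there is a $1$-form $\eta\in W^{1,n}\cap L^\infty$ with $d\eta=d\beta$ and
$\norm{\eta}_{L^\infty}+\norm{\partial\eta}_{L^n}\le C(n)\norm{d\beta}_{L^n}$.
\end{teo}

We also need two classical inequalities on a cube $K\subset\R^n$, for $s\in(1,\infty)$ and with $C=C(n,s)$; see for instance \cite{DRS}. The first is Ne\v cas' inequality:
\begin{equation}\label{Necas}
\partial_km=\sum_i\partial_iT^i_k\ \text{ for all $k$}\quad\Longrightarrow\quad\norm{m-m_K}_{L^s(K)}\le C\norm T_{L^s(K)}.
\end{equation}
The second is the local Fefferman--Stein inequality, where $K'$ runs over cubes:
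\begin{equation}\label{FS}
\norm{m-m_K}_{L^s(K)}\le C\norm{m^\#}_{L^s(K)},\qquad m^\#(z):=\sup_{z\in K'\subset K}\fint_{K'}\abs{m-m_{K'}}.
\end{equation}

\begin{defi}
An \emph{$r$-atlas} of $\Sigma$ is a family of smooth embeddings $\phi_x\colon B_r\to\Sigma$, $x\in\Sigma$, with
\[
\phi_x(0)=x,\qquad\tfrac12\abs v\le\abs{d\phi_x[v]}\le2\abs v,\qquad\norm{\partial^2\phi_x}_{L^n(B_r)}\le1.
\]
Here $\phi_x$ is regarded as a map into $\R^{n+1}$. We set $\Gamma_q:=\sup_x\norm{\partial^2\phi_x}_{L^q(B_r)}$.
\end{defi}

The notion is invariant under simultaneous dilation of $\Sigma$ and $r$. Suppose that $\Sigma$ has a $1$-atlas, fix $x_0\in\Sigma$ and write $U_R:=B^g_R(x_0)$. Comparing lengths of curves gives
\begin{equation}\label{Incl}
B^g_{\rho/2}(x)\subset\phi_x(B_\rho)\subset B^g_{2\rho}(x)\qquad\text{for }0<\rho\le1.
\end{equation}
So geodesic balls of radius $\rho\le1/2$ have area comparable to $\rho^n$. By packing, and by induction on $R$ in steps of $1/8$, the ball $U_R$ is covered by $C(n,R,\rho)$ balls of radius $\rho$ centred in $U_R$. This has two consequences.

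\emph{Partitions of unity.} There are $J\le C(n,R)$ points $x_j\in U_R$ such that, with $\phi_j:=\phi_{x_j}$, the sets $\phi_j(B_{1/16})$ cover $U_R$. Note that $\phi_j(B_1)\subset U_{R+2}$. Transplant a fixed cut-off function by $\phi_j$ to get $\theta_j$, and put $\chi_j:=\theta_j\prod_{i<j}(1-\theta_i)$. Then
\begin{equation}\label{PU}
\chi_j\ge0,\quad\operatorname{spt}\chi_j\subset\phi_j(B_{1/8}),\quad\abs{\nabla\chi_j}\le C(n,R),\quad\sum_j\chi_j=1\text{ on }U_R.
\end{equation}

\emph{Chaining.} Let $\rho\le1/2$, and suppose that for every $x\in U_R$ there is a constant $a_x$ with $\norm{u-a_x}_{L^q(B^g_\rho(x))}\le\beta$. Then $\abs{a_x-a_y}\le C\beta$ whenever $d_g(x,y)<\rho/2$. Following geodesics from $x_0$ and covering $U_R$, we get
\begin{equation}\label{Chain}
\norm{u-a_{x_0}}_{L^q(U_R)}\le C(n,q,R,\rho)\,\beta.
\end{equation}

\subsection*{Strategy of the proof}
\begin{itemize}
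\item In Section \ref{Charts} we construct an atlas at every scale at which $h$ is locally small in $L^n$.
\item In Section \ref{OT} we bound $S$ in terms of $\Sdot$, and show that under $L^n$ pinching the curvature cannot concentrate. This gives \eqref{OscEst}.
\item In Section \ref{Quan} we correct the nearest point projection onto $\W$ to a diffeomorphism, and estimate its inverse.
\item In Section \ref{Concl} we restore the normalization of the area.
\end{itemize}

\section{The chart theorem}\label{Charts}
The integrand plays no role in this section.

\begin{teo}\label{ChartThm}
Let $p\in(1,\infty)$. There are $\epsilon_1,C_1>0$, depending only on $n$ and $p$, such that the following holds. If $0<\epsilon\le\epsilon_1$ and
\[
\norm h_{L^n(B^g_{6r}(x))}\le\epsilon\qquad\text{for every }x\in\Sigma,
\]
then $\Sigma$ has an $r$-atlas with
\begin{equation}\label{ChartEst}
\abs{\phi_x^*g-g_{\rm euc}}\le C_1\epsilon,\qquad\Gamma_n\le C_1\epsilon,\qquad\Gamma_p\le C_1\norm h_{L^p(\Sigma)}\ \text{ if }p>n.
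\end{equation}
\end{teo}

The proof rests on the next proposition, which is used again in Section \ref{Quan}. It perturbs $X$ so that its differential becomes uniformly close to an isometry onto a prescribed field of hyperplanes $N^\perp$.

\begin{prop}\label{Straight}
Let $p\in(1,\infty)$ and $R,\Lambda\geq1$. There are $\epsilon_2,C>0$, depending only on $n,p,R,\Lambda$, with the following property. Let $\Sigma$ have a $1$-atlas, let $N\colon\Sigma\to\esse^n$ be smooth with $\abs{\nabla N}\le\Lambda$, and set $e_q:=\norm{\nu-N}_{W^{1,q}(U_{R+4})}$. If $e_n\le\epsilon_2$, then there are smooth maps $Q\colon U_R\to SO(n+1)$, $w\colon U_R\to\R^{n+1}$ and a smooth $\R^{n+1}$-valued $1$-form $\eta$ on $U_R$ such that
\begin{equation}\label{Str1}
Q\nu=N,\qquad d(X+w)=Q\,dX-\eta,\qquad\norm w_{L^\infty}+\norm\eta_{L^\infty}\le Ce_n,
\end{equation}
and, for $q\in\{n,p\}$,
\begin{equation}\label{Str2}
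\norm{Q-\Id}_{W^{1,q}}+\norm w_{L^q}+\norm\eta_{L^q}+\norm{\nabla\eta}_{L^q}\le
\begin{cases}Ce_q&\text{if }q\le n,\\ C(e_q+e_n\Gamma_q)&\text{if }q>n.\end{cases}
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{ChartThm}]
We may assume $p\ge n$. Since $\Sigma$ is smooth and compact, the graph charts over the tangent planes form a $2^{-k}r$-atlas satisfying \eqref{ChartEst} when $k$ is large. It therefore suffices to pass from an $r'$-atlas satisfying \eqref{ChartEst} to a $2r'$-atlas satisfying \eqref{ChartEst}, whenever $2r'\le r$. The estimates are scale invariant, so we take $r'=1$. Below, $C$ depends only on $n$ and $p$, and not on $C_1$.

Fix $x_0\in\Sigma$, and let $a_x$ be the mean of $\nu\circ\phi_x$ on $B_1$. The Poincar\'e inequality in each chart and \eqref{Chain} give
$\norm{\nu-a_{x_0}}_{L^q(U_9)}\le C\norm h_{L^q(U_{11})}$ for $q\in\{n,p\}$. Let $N$ be a unit vector closest to $a_{x_0}$. Then $\abs{\nu-N}\le2\abs{\nu-a_{x_0}}$, so for this constant field and $R=5$ we have
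\[
e_n\le C\epsilon,\qquad e_p\le C\norm h_{L^p(\Sigma)}.
\]
Apply Proposition \ref{Straight}. Let $P$ be the orthogonal projection onto $N^\perp\cong\R^n$, and define $\Phi:=P(X+w)-P(X+w)(x_0)$ on $U_5$. Since $PQ\nu=0$,
\[
d\Phi=Q\,dX-P\eta,\qquad\nabla d\Phi=P\big((\nabla Q)\,dX-\nabla\eta\big).
\]
Thus $d\Phi$ is everywhere within $C\epsilon$ of a linear isometry.

For $z\in B_2$, solve $\dot\gamma=(d\Phi)^{-1}z$ with $\gamma(0)=x_0$. The speed is less than $4$, so the solution exists in $U_5$ up to time $1$. The map $\phi(z):=\gamma(1)$ is smooth and satisfies $\Phi\circ\phi=\Id$. Hence it is an embedding of $B_2$, with $\phi(0)=x_0$ and $\abs{\phi^*g-g_{\rm euc}}\le C\epsilon$. Differentiating $\Phi\circ\phi=\Id$ twice gives
\[
\partial^2\phi=-h(d\phi,d\phi)\,\nu-d\phi\big[\nabla d\Phi(d\phi,d\phi)\big].
\]
By \eqref{Str2} we get $\norm{\partial^2\phi}_{L^n}\le C\epsilon$ and, if $p>n$,
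\[
\norm{\partial^2\phi}_{L^p}\le C\norm h_{L^p(\Sigma)}+C\epsilon\,\Gamma_p\le(C+C\epsilon\,C_1)\norm h_{L^p(\Sigma)}.
\]
Choose $C_1=2C$, and then $\epsilon_1$ small. The maps $\phi$, as $x_0$ varies, form the required $2$-atlas.
\end{proof}

\subsection{Proof of Proposition \ref{Straight}}
We use two lemmas, proved in Appendix \ref{AppA}. The first provides the moving frame. The second is a version of Theorem \ref{BBthm} with two simultaneous exponents.

\begin{lemma}\label{Frame}
Let $\Sigma$ have a $1$-atlas, let $N\colon\Sigma\to\esse^n$ be smooth with $\abs{\nabla N}\le\Lambda$, and set $e_q:=\norm{\nu-N}_{W^{1,q}(U_{R+2})}$. If $e_n$ is small in terms of $n,R,\Lambda$, then there is a smooth $Q\colon U_R\to SO(n+1)$ with $Q\nu=N$ and
\[
\norm{Q-\Id}_{W^{1,q}(U_R)}\le C(n,q,R,\Lambda)\,e_q\qquad\text{for every }q\in(1,\infty).
\]
\end{lemma}

\begin{lemma}\label{Hodge}
Let $p\in(1,\infty)$, let $\alpha$ be a smooth $1$-form with compact support in $B_{1/4}$, and set $a_q:=\norm\alpha_{L^q}+\norm{d\alpha}_{L^q}$. Then $\alpha=dw+\eta$, where $w$ and $\eta$ are smooth and compactly supported in $B_{1/2}$, and
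\begin{equation}\label{HodgeEst}
\norm\eta_{L^\infty}+\norm\eta_{W^{1,n}}\le C(n,p)\,a_n,\qquad\norm\eta_{W^{1,p}}\le C(n,p)\,a_p.
\end{equation}
\end{lemma}

Take $Q$ on $U_{R+2}$ from Lemma \ref{Frame}, and put $\alpha:=(Q-\Id)\,dX$. The key point is that $d\alpha=dQ\wedge dX$ contains no second derivatives of $X$. So, with $\chi_j$ as in \eqref{PU}, the forms $\alpha_j:=\phi_j^*(\chi_j\alpha)$ satisfy
\[
\norm{\alpha_j}_{L^q}+\norm{d\alpha_j}_{L^q}\le Ce_q\qquad\text{for }q\in\{n,p\}.
\]
Apply Lemma \ref{Hodge} to each component to write $\alpha_j=dw_j+\eta_j$. Transplant $w_j$ and $\eta_j$ to $\Sigma$, extend them by zero, and let $w$ and $\eta$ be their sums. Then $\alpha=dw+\eta$ on $U_R$, which is the second identity in \eqref{Str1}.

We have $\norm{dw_j}_{L^q}\le Ce_q$. Moreover, the Sobolev embedding applied to $(Q-\Id)\circ\phi_j$ gives $\norm{dw_j}_{L^{2n}}\le Ce_n$. Since $w_j$ has compact support, $\norm{w_j}_{L^q}\le Ce_q$ and $\norm{w_j}_{L^\infty}\le Ce_n$.

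Finally, the Christoffel symbols of the chart are bounded by $C\abs{\partial^2\phi_j}$, so
\[
\abs{\nabla\eta_j}\le C\big(\abs{\partial\eta_j}+\abs{\partial^2\phi_j}\abs{\eta_j}\big).
\]
For $q\ge n$, the last product has $L^q$ norm at most $\Gamma_q\norm{\eta_j}_{L^\infty}\le C\Gamma_qe_n$. For $q<n$, its norm is at most $\Gamma_n\norm{\eta_j}_{L^{q^*}}\le Ce_q$. As $\Gamma_n\le1$, this proves \eqref{Str2}.\qed

\section{The oscillation theorem}\label{OT}
From now on, constants depend only on $n$, $p$ and $F$ unless otherwise stated. Recall that $\norm\Sdot_{L^n}$ is invariant under dilations.

\begin{teo}\label{Small}
Let $p\in(1,\infty)$. There are $\delta_1,C>0$ such that, if $\norm\Sdot_{L^n(\Sigma)}\le\delta_1$, then the following hold after a dilation and a translation of $\Sigma$.
\begin{itemize}
\item[$(i)$] $\Sigma$ has intrinsic diameter at most $C$ and an $r$-atlas with $C^{-1}\le r\le C$. If $p>n$, then $\Gamma_p\le C\norm h_{L^p(\Sigma)}$.
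\item[$(ii)$] The map $Z:=X-\xi$, whose differential is $\Id-S$, satisfies
\[
\norm Z_{W^{1,q}(\Sigma)}\le C\norm\Sdot_{L^q(\Sigma)}\qquad\text{for }q\in\{n,p\}.
\]
\end{itemize}
\end{teo}

Besides Theorem \ref{ChartThm}, the proof uses two propositions, proved at the end of the section.

\begin{prop}\label{Morse}
Let $p\in[n,\infty)$. Every closed hypersurface, with Euclidean diameter $\diam\Sigma$, satisfies
\[
\int_\Sigma\abs S^p\le C\int_\Sigma\abs\Sdot^p+C(\diam\Sigma)^{n-p}.
\]
\end{prop}

\begin{prop}\label{Local}
Let $q\in(1,\infty)$, and let $K\subset B_1$ be the cube of side $1/\sqrt n$ centred at $0$. There are $\gamma_0,C>0$, depending only on $n$ and $q$, such that the following holds. If $\phi$ is a chart of a $1$-atlas with $\Gamma_n\le\gamma_0$, then $\mu:=\frac1nH_F\circ\phi$ satisfies
\[
\norm{\mu-\mu_K}_{L^q(K)}\le C\norm{\Sdot}_{L^q(\phi(K))}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{Small}]
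Since the Gauss map is onto, $\int_\Sigma\abs h^n\ge\Per(\esse^n)$. Fix $\epsilon\le\epsilon_1$ such that $\epsilon^n<\Per(\esse^n)$ and $C_1\epsilon\le\gamma_0$ for both $q=n$ and $q=p$. Consider the radii $\rho$ such that $\norm h_{L^n(B^g_\rho(x))}\le\epsilon$ for all $x$. Their supremum is positive and finite, and we dilate $\Sigma$ to make it equal to $6$. Then Theorem \ref{ChartThm} provides a $1$-atlas, and for some $x_0\in\Sigma$ we have
\begin{equation}\label{Conc}
\norm h_{L^n(U_7)}>\epsilon.
\end{equation}
By \eqref{Incl}, $\phi_x(K)$ contains the geodesic ball of radius $1/(4\sqrt n)$ about $x$. Let $\lambda$ be the number $\mu_K$ for the chart at $x_0$. Proposition \ref{Local} and \eqref{Chain} give, for every $R$,
\begin{equation}\label{OnBall}
\norm{S-\lambda\Id}_{L^q(U_R)}\le C(R)\norm\Sdot_{L^q(\Sigma)},\qquad q\in\{n,p\}.
\end{equation}
The smallness of $h$ in the chart gives $\abs\lambda\le C$. If $\delta_1$ is small, \eqref{Conc} and \eqref{OnBall} with $R=7$ give $\abs\lambda\ge C^{-1}$.

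Suppose that $U_R\ne\Sigma$ for an integer $R\geq 2$. Then $U_R$ contains $R-1$ disjoint balls of radius $1/2$, centred along a minimizing geodesic. By \eqref{OnBall} and Proposition \ref{Morse} with exponent $n$,
\[
C^{-1}(R-1)^{1/n}\le\norm{\lambda\Id}_{L^n(U_R)}\le\norm S_{L^n(\Sigma)}+C(R)\delta_1\le C+C(R)\delta_1.
\]
This is false if we first fix $R$ large and then take $\delta_1$ small. For these choices $\Sigma=U_R$.

The differential of $X-\xi/\lambda$ is $\Id-S/\lambda$. By \eqref{OnBall}, the Poincar\'e inequality in the charts and \eqref{Chain}, there is $c\in\R^{n+1}$ with
\[
\norm{X-c-\xi/\lambda}_{W^{1,q}(\Sigma)}\le C\norm\Sdot_{L^q(\Sigma)},\qquad q\in\{n,p\}.
\]
The divergence theorem and \eqref{xi} now give
\[
0<(n+1)\abs\Omega=\int_\Sigma\langle X-c,\nu\rangle\le\frac1\lambda\int_\Sigma F(\nu)+C\delta_1.
\]
Since $\abs\lambda\le C$ and $\Per(\Sigma)\ge C^{-1}$, this forces $\lambda>0$ when $\delta_1$ is small. The hypersurface $\lambda(\Sigma-c)$ satisfies $(i)$ and $(ii)$.
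\end{proof}

\begin{proof}[Proof of Theorem \ref{Osc}]
Counterexamples for $p<n$ and $p=\infty$ are given in Appendix \ref{AppB}. Let $n\le p<\infty$ and $\mathcal E:=\int_\Sigma\abs\Sdot^n$. Inequality \eqref{OscEst} is invariant under dilations, so it follows from Theorem \ref{Small} when $\mathcal E\le\delta_1^n$.

Assume $\mathcal E>\delta_1^n$. Then $\int_\Sigma\abs h^n\le C\mathcal E$ by Proposition \ref{Morse}. For $x_0\in\Sigma$, Minkowski's formula gives
\[
n\Per(\Sigma)=\int_\Sigma\tr h\,\langle X-x_0,\nu\rangle\le C\diam\Sigma\ \mathcal E^{1/n}\,\Per(\Sigma)^{1-1/n}.
\]
Using this and then H\"older's inequality, we find
\[
(\diam\Sigma)^{n-p}\le\frac C{\mathcal E}\,\mathcal E^{p/n}\,\Per(\Sigma)^{1-p/n}\le\frac C{\delta_1^n}\int_\Sigma\abs\Sdot^p.
\]
Proposition \ref{Morse} now yields \eqref{OscEst} with $\lambda=0$.
\end{proof}

\subsection{Proof of Proposition \ref{Morse}}
The operator $S$ is self-adjoint for the scalar product $A^F(\nu)^{-1}$. It therefore has real eigenvalues $\kappa_1\le\dots\le\kappa_n$, and
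\begin{equation}\label{Eig}
\kappa_n-\kappa_1\le2\abs\Sdot,\qquad\abs S\le C\big(\abs\Sdot+(\kappa_1)_++(\kappa_n)_-\big).
\end{equation}

For $y\notin\Sigma$ let $f_y(z):=F^*(z-y)$. This function is smooth and has no critical points in $\R^{n+1}\setminus\{y\}$. Call a critical point $x$ of $f_y|_\Sigma$ \emph{outward} if $\partial f_y(x)$ is a positive multiple of $\nu(x)$. This means that
\[
y=G(x,s):=x-s\,\xi(x),\qquad\text{with }s=f_y(x)>0.
\]
At such a point $\partial f_y=\nu/F(\nu)$, and the Hessian of $f_y|_\Sigma$ is
\[
\frac1{F(\nu)}\Big(\frac1sh_\W(\xi)-h\Big)=\frac1{sF(\nu)}A^F(\nu)^{-1}(\Id-sS).
\]
So its index is the number of $i$ with $s\kappa_i>1$. By \eqref{xi}, the Jacobian of $G$ is $F(\nu)\prod_i\abs{1-s\kappa_i}$.

Fix $\rho>0$. Apply Sard's theorem to $G$ and to its analogue with $-\nu$ in place of $\nu$. For almost every $y$, the function $f_y|_\Sigma$ is Morse and $\rho$ is a regular value of it. Let $m_k(y)$ be the number of outward critical points of index $k$ with value less than $\rho$. We claim that
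\begin{equation}\label{Count}
m_n(y)\le m_{n-1}(y)+\mathbf 1_{\{\max_{\overline\Omega}f_y<\rho\}}.
\end{equation}
We use Morse theory on manifolds with boundary \cite{Braess}. As $s$ decreases, the set $\overline\Omega\cap\{f_y\ge s\}$ changes, up to homotopy, by the attachment of one $(n-k)$-cell for each outward critical point of index $k$. The other critical points have no effect. A $0$-cell adds a component, a $1$-cell removes at most one, and higher cells do not change their number. For small $s>0$ the set is connected, because $\Omega$ is. So if it has $b$ components at $s=\rho$, then $1\ge b+m_n(y)-m_{n-1}(y)$. This is \eqref{Count}.

The set of $y$ where the last term of \eqref{Count} is non-zero has measure at most $C\rho^{n+1}$. It is empty unless $\diam\Sigma\le\rho\diam\W$. Integrate \eqref{Count} in $y$ and apply the area formula to $G$:
\begin{multline*}
\int_\Sigma\int_0^\rho\mathbf 1_{\{s\kappa_1>1\}}\prod_i(s\kappa_i-1)\,ds\\
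\le C\int_\Sigma\int_0^\rho\mathbf 1_{\{s\kappa_1<1<s\kappa_2\}}\prod_i\abs{s\kappa_i-1}\,ds+C\rho^{n+1}\mathbf 1_{\{\diam\Sigma\le\rho\diam\W\}}.
\end{multline*}
On the left, if $\rho\kappa_1\ge4$ and $s\ge\rho/2$, each factor is at least $\rho\kappa_1/4$. On the right, wherever the integrand is non-zero, we have $\abs S>1/\rho$ and each factor is at most $s(\kappa_n-\kappa_1)\le2\rho\abs\Sdot$. Writing $t=1/\rho$, we obtain
\begin{equation}\label{Trunc}
\int_{\{\kappa_1\ge4t\}}\kappa_1^n\le C\int_{\{\abs S>t\}}\abs\Sdot^n+C\,\mathbf 1_{\{t\le\diam\W/\diam\Sigma\}}.
\end{equation}

Now repeat the argument on the connected domain $\R^{n+1}\setminus\Omega$, with the proper function $z\mapsto F^*(y-z)$. The relevant critical points are given by $y=x+s\,\xi(x)$, and $S$ is replaced by $-S$ throughout. Here $b\geq1$ always, so \eqref{Trunc} also holds with $-\kappa_n$ in place of $\kappa_1$.

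If $p=n$, let $t\to0$ and use \eqref{Eig}. If $p>n$, multiply both inequalities by $t^{p-n-1}$ and integrate over $(0,\infty)$. Together with \eqref{Eig}, this gives
\[
\int_\Sigma\abs S^p\le C\int_\Sigma\abs\Sdot^n\abs S^{p-n}+C(\diam\Sigma)^{n-p},
\]
and Young's inequality concludes the proof.\qed

\subsection{Proof of Proposition \ref{Local}}
We freeze coefficients and use the sharp function, a method that goes back to Iwaniec \cite{Iwaniec}. Put $m:=\mu-\mu_K$ and $\zeta:=(\xi-\mu_KX)\circ\phi$. By \eqref{xi},
\[
\partial\zeta=m\,\partial\phi+Y,\qquad\text{where }\abs Y\le C\abs\Sdot\circ\phi.
\]
Let $K'\subset K$ be a cube and $L:=(\partial\phi)_{K'}$. The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{BMO}
\Big(\fint_{K'}\abs{\partial\phi-L}^t\Big)^{1/t}\le C(n,t)\,\gamma_0\qquad\text{for every }t\in[1,\infty).
\end{equation}
In particular $L$ is within $C\gamma_0$ of a value of $\partial\phi$. For small $\gamma_0$ it thus has a left inverse $L^+$ with $\abs{L^+}\le C$. Then
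\[
\partial(L^+\zeta)=m\Id+T,\qquad T:=L^+\big(Y+m(\partial\phi-L)\big).
\]
The symmetry of the second derivatives of $L^+\zeta$ gives, after taking a trace,
\[
(n-1)\,\partial_km=\sum_i\big(\partial_iT^i_k-\partial_kT^i_i\big).
\]
Fix $1<s<s'<q$. By \eqref{Necas}, H\"older's inequality and \eqref{BMO},
\[
\fint_{K'}\abs{m-m_{K'}}\le C\Big(\fint_{K'}\abs Y^s\Big)^{1/s}+C\gamma_0\Big(\fint_{K'}\abs m^{s'}\Big)^{1/s'}.
\]
Hence $m^\#\le CM(\mathbf 1_K\abs Y^s)^{1/s}+C\gamma_0M(\mathbf 1_K\abs m^{s'})^{1/s'}$ on $K$. Since $m_K=0$, inequality \eqref{FS} and the maximal theorem yield
\[
\norm m_{L^q(K)}\le C\norm Y_{L^q(K)}+C\gamma_0\norm m_{L^q(K)}.
\]
For small $\gamma_0$ the last term is absorbed.\qed

\section{The quantitative result}\label{Quan}
In this section we prove the estimates of Theorem \ref{Main} in the normalization of Theorem \ref{Small}.

\begin{teo}\label{Param}
Let $p\in(1,\infty)$, and let $\Sigma$ satisfy $(i)$ and $(ii)$ of Theorem \ref{Small}. Write $d_q:=\norm\Sdot_{L^q(\Sigma)}$. If $d_n$ is small in terms of $n,p,F$, then there is a smooth diffeomorphism $\psi\colon\W\to\Sigma$ with
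\[
\norm{\psi-\Id}_{W^{2,p}(\W)}\le Cd_p,\qquad\norm{\psi^*g-\omega}_{C^0(\W)}\le Cd_n.
\]
\end{teo}

\begin{proof}
Let $\sigma$ be the signed distance from $\W$. Let $\pi$ and $\mathbf n$ be smooth compactly supported maps on $\R^{n+1}$ which, in a tubular neighbourhood of $\W$, are the nearest point projection onto $\W$ and $\nu_\W\circ\pi$. At a point $z\in\W$, the differential $\partial\pi(z)$ is the orthogonal projection onto $T_z\W$. Differentiating $\pi$ twice along geodesics of $\W$ gives
\begin{equation}\label{D2pi}
\partial^2\pi(z)[v,v']=-h_\W(v,v')\,\nu_\W(z)\qquad\text{for }v,v'\in T_z\W.
\end{equation}

\emph{Step 1: the field $N$.} The function $\sigma(X)$ is $1$-Lipschitz on $\Sigma$, and $\abs{\sigma(X)}\le\abs Z$. From $(ii)$ and the lower bound on the area of balls we get $\abs{\sigma(X)}\le Cd_n^{1/2}$. So $\Sigma$ lies in the tubular neighbourhood, and $N:=\mathbf n(X)$ is a unit field with $\abs{\nabla N}\le C$. Since $\nu=\mathbf n(\xi)$, we have $\abs{N-\nu}\le C\abs Z$ and
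\[
d(N-\nu)=\big(\partial\mathbf n(X)-\partial\mathbf n(\xi)\big)dX+\partial\mathbf n(\xi)\,dZ.
\]
Hence $\norm{\nu-N}_{W^{1,q}}\le Cd_q$ for $q\in\{n,p\}$.

The gradient of $\sigma(X)$ on $\Sigma$ is the tangential part of $N$, so it is bounded by $\abs{N-\nu}$. The embeddings $W^{1,n}\subset L^{2n}$ and $W^{1,2n}\subset L^\infty$ in the charts now give the linear bound
\begin{equation}\label{Dist}
\norm{\sigma(X)}_{L^\infty}\le Cd_n.
\end{equation}

\emph{Step 2: the diffeomorphism.} By $(i)$, Proposition \ref{Straight} applies, after a bounded rescaling, with $U_R=\Sigma$. It provides $Q$, $w$ and $\eta$. Set
\[
E:=\abs Z+\abs{dZ}+\abs w+\abs{Q-\Id}+\abs{\nabla Q}+\abs\eta+\abs{\nabla\eta}.
\]
Since $S=\Id-dZ$, we have $\abs h\le C(1+E)$. If $p>n$, then $\Gamma_p\le C(1+d_p)$ and $d_n\le Cd_p$, so that $d_n\Gamma_p\le Cd_p$. In all cases \eqref{Str2} gives
\begin{equation}\label{Ep}
\norm E_{L^p(\Sigma)}\le Cd_p.
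\end{equation}

Define $\Psi:=X+w$ and $\Phi:=\pi\circ\Psi$. By \eqref{Str1} and \eqref{Dist}, $\abs{\Psi-\pi(X)}\le Cd_n$, so $\Phi$ takes values in $\W$. The map $Q\,dX$ is an isometry onto $N^\perp=T_{\pi(X)}\W$. Therefore
\[
\abs{d\Phi-Q\,dX}=\abs{\partial\pi(\Psi)(Q\,dX-\eta)-\partial\pi(\pi(X))\,Q\,dX}\le Cd_n .
\]
So $\Phi$ is a local diffeomorphism. Since $\Sigma$ is compact and connected and $\W$ is simply connected, it is a diffeomorphism. Its inverse $\psi$ satisfies $\abs{\psi^*g-\omega}\le Cd_n$.

\emph{Step 3: second derivatives.} We write $O(E)$ for a quantity bounded pointwise by $CE$. If a quantity is both bounded and $O(E)$, then its product with $h$ is $O(E)$, because $\abs h\le C(1+E)$. We have $\abs{d\Psi}\le C$ and
\begin{gather*}
\Psi=\xi+O(E),\qquad d\Psi=dX+O(E),\\
\nabla d\Psi=(\nabla Q)\,dX-h\,Q\nu-\nabla\eta=-h\,\nu+O(E).
\end{gather*}
Recall that $\pi(\xi)=\xi$, $\partial\pi(\xi)\,dX=dX$ and $\partial\pi(\xi)\nu=0$. It follows that $\Phi=\xi+O(E)$ and $d\Phi=dX+O(E)$, and that $\partial\pi(\Psi)\nu$ is bounded and $O(E)$. Using \eqref{D2pi}, and then $h=h_\W(\xi)(\Id-dZ)$, we get
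\begin{align*}
\nabla d\Phi&=\partial\pi(\Psi)\nabla d\Psi+\partial^2\pi(\Psi)[d\Psi,d\Psi]\\
&=-h_\W(\xi)\,\nu+O(E)=-h\,\nu+O(E).
\end{align*}
Thus $u:=X-\Phi$ satisfies $\abs u+\abs{du}+\abs{\nabla du}\le CE$, and also $\abs{du}\le C$.

It remains to pass from the metric $g$ to $\Phi^*\omega$. The difference of their Levi-Civita connections is $(d\Phi)^{-1}$ applied to the component of $\nabla d\Phi$ tangent to $\W$ at $\Phi$. Since $\nu-\nu_\W(\Phi)=\mathbf n(\xi)-\mathbf n(\Phi)$ is bounded and $O(E)$, this component is $O(E)$. Consequently $\psi-\Id=u\circ\psi$ and its first two covariant derivatives on $\W$ are bounded by $C\,E\circ\psi$. As $\psi$ is uniformly bi-Lipschitz, \eqref{Ep} completes the proof.
\end{proof}

\section{Conclusion}\label{Concl}
\begin{proof}[Proof of Theorem \ref{Main}]
Let $\delta_0$ be small. By Theorem \ref{Small} we can write $\Sigma=\tau\Sigma'+c_0$, where $\tau>0$ and $\Sigma'$ satisfies the assumptions of Theorem \ref{Param}. Let $\psi'\colon\W\to\Sigma'$ be the resulting diffeomorphism, and let $d_q$ refer to $\Sigma'$.

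The metric estimate gives $\abs{\Per(\Sigma')-\Per(\W)}\le Cd_n$. Since $d\psi'$ is bounded, the area formula also gives
\[
\abs{\Per(\Sigma')-\Per(\W)}\le C\norm{\psi'-\Id}_{W^{1,1}(\W)}\le Cd_p.
\]
Because $\tau^n\Per(\Sigma')=\Per(\W)$, we conclude that $\abs{\tau-1}\le C\min\{d_n,d_p\}$. In particular $d_p$ is comparable to $\norm\Sdot_{L^p(\Sigma)}$. The map $\psi:=\tau\psi'+c_0$ then satisfies \eqref{MainEst} and \eqref{MetricEst}.
\end{proof}

\appendix
\section{Proof of the technical lemmas}\label{AppA}

\begin{proof}[Proof of Lemma \ref{Frame}]
We deform $\nu$ into $N$ by mollification and transport a frame along the deformation. Let $u:=\nu-N$ and $u_j:=u\circ\phi_j$, with $\phi_j$ and $\chi_j$ as in \eqref{PU}. For $0\le t\le t_0:=\frac1{32(1+\Lambda)}$ define on $U_R$
\begin{gather*}
v_t:=\sum_j\chi_j\,(u_j*\varrho_t)\circ\phi_j^{-1},\\
G:=\sum_j\mathbf 1_{\phi_j(B_{1/2})}\,M\big(\mathbf 1_{B_1}(\abs{u_j}+\abs{\partial u_j})\big)\circ\phi_j^{-1}.
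\end{gather*}
The family $v_t$ is smooth up to $t=0$, where $v_0=u$. We have $\abs u+\abs{\nabla u}\le CG$ and $\norm G_{L^q}\le Ce_q$. An average over a ball of radius $t$ can be estimated either by the maximal function or by H\"older's inequality. Hence
\[
\abs{v_t}+\abs{\partial_tv_t}+\abs{\nabla v_t}\le Cm_t,\qquad m_t:=\min\{G,e_n/t\}.
\]
As in Hedberg's argument \cite{Hedberg}, we will use that $\int_0^\infty m_t^2\,dt=2e_nG$.

Choose a smooth $\zeta\colon[0,t_0]\to[0,1]$ with $\zeta=1$ on $[0,t_0/2]$ and $\zeta(t_0)=0$. We claim that $\abs{N+\zeta(t)v_t}\ge1/2$ if $e_n$ is small. For $t\ge t_0/2$ this follows from $\abs{v_t}\le Ce_n/t$. For $0<t\le t_0/2$, the vector $v_t(x)$ is the mean of $u$ for a probability measure on $\phi_x(B_{4t})$ with density at most $Ct^{-n}$. By the Poincar\'e inequality on this set, $\abs{v_t(x)-u(y)}\le Ce_n$ for some $y$ with $d_g(x,y)\le8t$. Therefore
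\[
\abs{N(x)+v_t(x)}\ge\abs{\nu(y)}-8\Lambda t-Ce_n\ge1/2.
\]
The unit fields $\nu_t:=(N+\zeta v_t)/\abs{N+\zeta v_t}$ thus join $\nu$ to $N$, with
\[
\abs{\partial_t\nu_t}\le Cm_t,\qquad\abs{\nabla\nu_t}\le C(1+m_t).
\]

Write $a\wedge b$ for the skew matrix $ab^T-ba^T$, and solve
\[
\partial_tQ_t=\Theta_tQ_t,\qquad Q_0=\Id,\qquad\Theta_t:=\partial_t\nu_t\wedge\nu_t.
\]
Then $Q_t\in SO(n+1)$ and $Q_t\nu=\nu_t$. So $Q:=Q_{t_0}$ satisfies $Q\nu=N$ and $\abs{Q-\Id}\le CG$.

Let a prime denote the derivative along a unit tangent vector, and put $K_t:=\nu_t'\wedge\nu_t$. We have $\partial_t(Q_t^{-1}Q_t')=Q_t^{-1}\Theta_t'Q_t$ and $\Theta_t'-\partial_tK_t=2\,\partial_t\nu_t\wedge\nu_t'$. Hence
\[
\partial_t\big(Q_t^{-1}Q_t'-Q_t^{-1}K_tQ_t\big)=Q_t^{-1}\big(2\,\partial_t\nu_t\wedge\nu_t'-[K_t,\Theta_t]\big)Q_t,
\]
and the right-hand side is bounded by $Cm_t(1+m_t)$. Integrating in $t$, we get
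\[
\abs{Q'}\le\abs{Q^{-1}(N'\wedge N)Q-\nu'\wedge\nu}+C(1+e_n)G.
\]
The first term on the right is at most $C(\abs{Q-\Id}+\abs u+\abs{\nabla u})\le CG$. Thus $\abs{Q-\Id}+\abs{\nabla Q}\le CG$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Hodge}]
We may assume $\alpha\ne0$. We regard $\alpha$ as a form on $\T^n=\R^n/(2\mathbb Z)^n$, and first disregard smoothness and supports.

The Hodge decomposition gives $\alpha=dw_1+\eta_1$, with $w_1$, $\eta_1$ smooth, $\eta_1$ coclosed, and $\norm{\eta_1}_{W^{1,q}}\le Ca_q$ for $q\in\{n,p\}$. Apply Theorem \ref{BBthm} to $\eta_1$, and add to the resulting form a constant form of size at most $Ca_n$. We obtain
\[
\eta_1=dv+\eta_0,\qquad\norm{\eta_0}_{L^\infty}+\norm{\eta_0}_{W^{1,n}}+\norm v_{W^{2,n}}\le Ca_n.
\]
We look for a function $\tilde v$ such that $\eta:=\eta_1-d\tilde v$ satisfies \eqref{HodgeEst}. If $p=n$, take $\tilde v=v$.

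\emph{The case $p>n$.} Let $\rho:=(a_n/a_p)^{p/(p-n)}\le1$ and $\tilde v:=v*\varrho_\rho$. Then
\[
\eta=(\eta_1-\eta_1*\varrho_\rho)+\eta_0*\varrho_\rho .
\]
Morrey's and Young's inequalities give
\begin{gather*}
\norm{\eta_1-\eta_1*\varrho_\rho}_{L^\infty}\le C\rho^{1-n/p}a_p=Ca_n,\\
\norm{\eta_0*\varrho_\rho}_{W^{1,p}}\le C\rho^{n/p-1}a_n=Ca_p.
\end{gather*}
The other bounds in \eqref{HodgeEst} hold because convolution does not increase norms.

\emph{The case $p<n$.} We use a Lipschitz truncation, as in \cite{Liu}. Let $\mathcal O:=\{M\eta_1>a_n\}$. By the Sobolev inequality and the maximal theorem,
\begin{equation}\label{Bad}
\abs{\mathcal O}^{1/p-1/n}=\abs{\mathcal O}^{1/p^*}\le Ca_p/a_n.
\end{equation}
If $\mathcal O=\T^n$, take $\tilde v=v$. Otherwise let $K_i$ be the Whitney cubes of $\mathcal O$, with sides $r_i$. Let $\theta_i$ be the usual partition of unity, supported in enlarged cubes $K_i^*\subset\mathcal O$ of bounded overlap. Let $P_i$ be the affine function with the same mean and mean gradient as $v$ on $K_i^*$, and put
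\[
\tilde v:=\sum_i\theta_i\,(v-P_i).
\]
By the Poincar\'e inequality the series converges in $W^{2,n}$, and $\norm{\tilde v}_{W^{2,n}}\le Ca_n$. Moreover $\tilde v$ and its derivatives vanish almost everywhere outside $\mathcal O$. H\"older's inequality and \eqref{Bad} then give $\norm{\tilde v}_{W^{2,p}}\le Ca_p$.

It remains to bound $\eta=\eta_0+d(v-\tilde v)$ in $L^\infty$. Outside $\mathcal O$ we have $M(dv)\le M\eta_1+\norm{\eta_0}_{L^\infty}\le Ca_n$, so $\abs{d(v-\tilde v)}\le Ca_n$ almost everywhere there. In $\mathcal O$ we have $v-\tilde v=\sum_i\theta_iP_i$. The cube $K_i^*$ and its neighbours lie in a ball of radius $Cr_i$ centred outside $\mathcal O$, on which the mean of $\abs{dv}$ is at most $Ca_n$. Hence $\abs{dP_i}\le Ca_n$, and $\abs{P_i-P_k}\le Cr_ia_n$ on $K_i^*\cap K_k^*$. Since $\sum_id\theta_i=0$, we get $\abs{d(v-\tilde v)}\le Ca_n$ in $\mathcal O$ too.

\emph{Smoothness and supports.} Replace $\tilde v$ by $\tilde v*\varrho_\tau$. This replaces $\eta$ by $\eta*\varrho_\tau+(\eta_1-\eta_1*\varrho_\tau)$, which still satisfies \eqref{HodgeEst} for small $\tau$ because $\eta_1$ is smooth. We now have $\alpha=dw+\eta$ with $w$ and $\eta$ smooth.

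On the connected annulus $\mathcal A:=B_{1/2}\setminus\overline B_{1/4}$ we have $dw=-\eta$. After subtracting a constant from $w$, we therefore have $\norm w_{L^\infty(\mathcal A)}\le Ca_n$ and $\norm w_{W^{1,q}(\mathcal A)}\le Ca_q$ for $q\in\{n,p\}$. Take $\theta\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. Then $\alpha=d(\theta w)+(\theta\eta-w\,d\theta)$ is the required decomposition.
\end{proof}

\section{Optimality of the exponents}\label{AppB}
The first example is a variant of the known neck constructions; compare \cite{DLM,Perez} and \cite[Appendix A]{DG1}. The second is a logarithmic cut-off.

\begin{prop}
Let $n\ge2$ and let $F$ be an elliptic integrand.
\begin{itemize}
\item[$(i)$] There are closed hypersurfaces $\Sigma_\epsilon$, with area $\Per(\W)$ and not diffeomorphic to $\W$, such that for every $q\in[1,n)$, as $\epsilon\to0$,
\[
\norm{\Sdot}_{L^q(\Sigma_\epsilon)}\to0,\qquad\liminf\,\min_\lambda\norm{S-\lambda\Id}_{L^q(\Sigma_\epsilon)}>0.
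\]
\item[$(ii)$] There are closed convex hypersurfaces $\Sigma_\epsilon$ for which these two relations hold with $q=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
$(i)$ Take $r_1\ne r_2$ with $r_1^n+r_2^n=1$. Translate $r_1\W$ and $r_2\W$ so that they touch at the origin, from below and from above the hyperplane $\{x_{n+1}=0\}$. Near the origin they are graphs of functions $f_i(z)=O(\abs z^2)$. Multiply $f_i$ by $\theta(z/\epsilon)$, where $0\le\theta\le1$ vanishes on $B_2$ and equals $1$ outside $B_3$. The curvature stays bounded.

Move the two hypersurfaces apart, by $\epsilon$ each, and remove the flat discs of radius $2\epsilon$. Insert $\epsilon\mathcal N$, where $\mathcal N$ is a fixed smooth hypersurface made of two parallel discs joined by two tubes. The result is diffeomorphic to $\esse^1\times\esse^{n-1}$. On a set of area $O(\epsilon^n)$ we have $\abs S\le C/\epsilon$. On the two remaining pieces, $S=r_1^{-1}\Id$ and $S=r_2^{-1}\Id$. So $\int\abs\Sdot^q\le C\epsilon^{n-q}$, while $S$ stays away in $L^q$ from every constant multiple of $\Id$. A dilation by a factor tending to $1$ normalizes the area.

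$(ii)$ Let $\ell\colon[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$ and to $0$ on $[\epsilon,\infty)$, with $\abs{r\ell'}+\abs{r^2\ell''}\le\epsilon$. A slowly varying function of $\log r$ has these properties. In normal coordinates $z$ around a point $a\in\esse^n$, set $v(z):=\frac12\ell(\abs z)\langle A^F(a)z,z\rangle$, and extend $v$ by zero. Then
\[
A^{F+v}=(1+\ell)A^F+O(\epsilon).
\]
For small $\epsilon$, the function $F+v$ is therefore the support function of a smooth convex hypersurface. On it,
\[
S_F=A^F(A^{F+v})^{-1}=(1+\ell)^{-1}\Id+O(\epsilon).
\]
Thus $\abs\Sdot\le C\epsilon$, while $(1+\ell)^{-1}$ takes both values $1/2$ and $1$.
\end{proof}

\end{document}
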